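\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Chaos induced by arbitrarily weak noise at the birth of three-frequency quasi-periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional maps with additive noise of small amplitude $\gamma$ near a generic supercritical quasi-periodic Hopf point with Diophantine frequencies. We prove that, in a parameter window of width proportional to $\gamma$, the three Lyapunov exponents divided by $\gamma$ tend to universal functions. These functions never coincide. The largest one is negative well below the threshold and positive, though exponentially small, well above it. Thus arbitrarily weak noise produces chaos, and no large shear is needed.
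\end{abstract}

\section{Introduction}

Quasi-periodic regimes are recognized by their zero Lyapunov exponents, and noise can move such an exponent in either direction. Kuznetsov, Kuznetsov and Sedova \cite{1} examined this effect numerically in a three-dimensional map. In that map an invariant circle (two-frequency regime $T_2$) gives birth to an invariant two-torus (three-frequency regime $T_3$) in a quasi-periodic Hopf bifurcation \cite{2}. They reported that $T_3$ survives weak noise and becomes $T_2$ under stronger noise. They also found that the bifurcation point spreads into an interval, while the equality $\Lambda_2=\Lambda_3$ below it qualitatively persists.

The closest rigorous results concern the Hopf bifurcation of an \emph{equilibrium}. For its noisy planar normal form \cite{3}, the largest exponent is positive when the shear is large enough \cite{4,5}. It is negative when the shear is small, and also, for any fixed shear, far enough above the threshold \cite{5}. Lian, Liu, Lu and Zhang \cite{6} obtained this normal form as a weak-noise limit for the largest exponent near specially constructed Navier--Stokes equilibria with large shear. Weak noise is also known to contract on the circle \cite{7}, and to destabilize integrable Hamiltonian motion through shear \cite{8,9}. In the deterministic case, suitably chosen small perturbations make three-frequency motion chaotic \cite{10}.

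Here we show that the quasi-periodic bifurcation has a different limit, because the neutral phase is coupled to the growing mode at leading order. We obtain the scaling of the whole Lyapunov spectrum and prove that chaos occurs for \emph{every} value of the shear, including zero. Section 2 treats the limit model, and Section 3 derives it from a general map.

\section{Additive noise near the quasi-periodic Hopf point. Limit model}

We identify $\mathbb C$ with $\mathbb R^2$ and write $x\cdot y=\mathrm{Re}(\bar xy)$. The limit model is
\begin{equation}\label{model}
\begin{aligned}
dW&=(\alpha-|W|^2)W\,dt+dB,\\
dq&=2(W\cdot Y-|W|^2q)\,dt,\\
dY&=(\alpha-|W|^2)Y\,dt+q\,dZ,\qquad Z=(1+ib)B+\kappa\tilde B .
\end{aligned}
\end{equation}
Here $W\in\mathbb C$ is the amplitude of the new mode, $V=(q,Y)\in\mathbb R\times\mathbb C$ is a tangent vector, and $B,\tilde B$ are independent standard planar Brownian motions. The parameter $\alpha\in\mathbb R$ is the scaled distance to the bifurcation, $b\in\mathbb R$ is the shear, and $\kappa>0$ is the coupling to the neutral phase. Put
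\[
\chi=\sqrt{1+b^2+\kappa^2},\qquad
m(\alpha)=e^{-\alpha^2/2}\Big/\int_{-\alpha}^{\infty}e^{-s^2/2}\,ds .
\]
Then $Z/\chi$ is a standard planar Brownian motion. The function $m$ is decreasing, and $m(\alpha)\le e^{-\alpha^2/2}$ for $\alpha\ge0$. The process $W$ is ergodic, with density proportional to $\exp(-(|W|^2-\alpha)^2/2)$, so that $\av{|W|^2}=\alpha+m(\alpha)$. Angular brackets denote stationary averages. Let $L_1\ge L_2\ge L_3$ be the Lyapunov exponents of the linear equation for $V$.

\begin{theorem}\label{T1}
Fix any $b\in\mathbb R$ and $\kappa>0$.
\begin{enumerate}
\item[(a)] For all $\alpha$ we have $L_1>L_2>L_3$ and $L_1+L_2+L_3=-2\alpha-4m(\alpha)$.
\item[(b)] For all $\alpha$ we have $-m(\alpha)\le L_1\le\chi\,m(\alpha/\chi)-m(\alpha)$.
\item[(c)] There is $\eta>0$ such that, for all sufficiently large $\alpha$,
\[
0<e^{-(1/2-\eta)\alpha^2}\le L_1\le\chi\,e^{-\alpha^2/(2\chi^2)} .
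\]
\item[(d)] As $\alpha\to+\infty$,
\[
L_2=-\frac{\chi^2}{2\alpha}+o(1/\alpha),\qquad
L_3=-2\alpha+\frac{\chi^2}{2\alpha}+o(1/\alpha).
\]
\item[(e)] For all sufficiently negative $\alpha$ we have $L_1\le-\kappa^2/(3|\alpha|^3)<0$.
\end{enumerate}
\end{theorem}

Let $M_t$ be the fundamental matrix of the equation for $V$. Its inverse transpose is the fundamental matrix of the dual system
\begin{equation}\label{dual}
dq^*=2|W|^2q^*dt-Y^*\cdot dZ,\qquad
dY^*=\big((|W|^2-\alpha)Y^*-2q^*W\big)dt .
\end{equation}
For either system, the logarithm of the norm of a solution has drift $O(1+|W|^2)$ and bounded noise coefficients. Hence the Oseledets theorem applies.

Let $\cL$ be the generator of (\ref{model}), and let $[V]\in\mathbb P^2$ be the direction of $V$. The process $(W,[V])$ has a stationary law, since $\mathbb P^2$ is compact. We call $\psi=\log|V|+\phi(W,[V])$ a \emph{log-norm} if $\phi$ is $C^2$ and, together with its first two derivatives, grows at most polynomially in $W$. Our estimates come from choosing the log-norm, as in the adjoint method used in \cite{5}.

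\begin{lemma}\label{FK}
Every stationary law of $(W,[V])$ has a density and satisfies $L_1=\av{\cL\psi}$ for every log-norm $\psi$. The same holds for the dual system, with $-L_3$ in place of $L_1$.
\end{lemma}

\begin{proof}
Number the coordinates of $V$ by $0,1,2$. Let $E_{jk}$ be the matrix units and $H=\mathrm{diag}(2,1,1)$. Then $dM=A(W)M\,dt+\sum_{j=1}^2E_{j0}M\,dZ_j$, where
\[
A(W)=\mathrm{diag}(0,\alpha,\alpha)+2W_1E_{01}+2W_2E_{02}-|W|^2H .
\]
The It\^o and Stratonovich forms coincide, because $E_{j0}E_{k0}=0$ for $j,k\ge1$.

Since $\kappa\ne0$, the noise fields of the process $(W,M)$ span $\partial_{W_j}$ and $E_{j0}M$. Modulo the fields $\partial_{W_k}$, one bracket of $\partial_{W_j}$ with the drift gives $2(E_{0j}-W_jH)M$, and a second gives $-2HM$. The matrices $E_{j0},E_{0j},H$ generate $\mathfrak{gl}_3$. So the parabolic H\"ormander condition holds everywhere on $\mathbb C\times GL_3^+$, and $(W,M)$ has a transition density that is smooth in the initial and final points \cite{11}. In particular, every stationary law of $(W,[V])$ has a density.

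By the Oseledets theorem, all initial vectors outside a random proper subspace grow at the rate $L_1$. A stationary initial direction is independent of the future noise and has a conditional density given $W$. It therefore avoids this subspace almost surely. It\^o's formula and the ergodic theorem give $L_1=\av{\cL\log|V|}$, and stationarity gives $\av{\cL\phi}=0$. For the dual system, apply the same argument to the inverse transpose of $M$.
\end{proof}

\begin{proof}[Proof of (a)]
The sum of the exponents is $\av{\mathrm{tr}A}=2\alpha-4\av{|W|^2}$.

To separate them we use Nummelin's splitting \cite{12}. Observe $W$ at integer times. The joint density of its next value and of the one-step matrix is continuous, also in the current value. Hence there are small balls $C,C'\subset\mathbb C$ and $C''\subset GL_3^+$ such that this density is bounded below by a positive constant on $C'\times C''$ whenever the current value is in $C$. We may thus construct the chain as follows: at each visit to $C$, with a fixed positive probability, the next value and the matrix are drawn independently and uniformly from $C'$ and $C''$.

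Cut the matrix product after each such draw. Apart from the first, the blocks are independent and identically distributed. Positive recurrence and the cycle formula show that their length and the quantities $\log^+\|M^{\pm1}\|$ have finite means. Each block ends with an independent factor uniform in $C''$, so the support of its law has non-empty interior. Independent products with these properties have simple Lyapunov spectrum \cite{13}. Their exponents are the $L_i$ multiplied by the mean block length.
\end{proof}

We now derive an identity for $L_1$. It rests on the fact that $\log|Y|$ is harmonic away from $Y=0$, and is related in spirit to Herman's subharmonicity method \cite{14}. Where $q\neq0$, put $u=Y/q$. Then
\[
du=Gu\,dt+dZ,\qquad d\log|q|=(\alpha-|W|^2-G)\,dt,
\]
\[
G=\alpha+|W|^2-2W\cdot u\ \ge\ \alpha-|u|^2 .
\]
Let $K$ be a compactly supported $C^2$ function on $[0,\infty)$ with $K(0)=1$. Define $\Phi$ by $2s\Phi'(s)=1-K(s)$, with $\Phi(s)=\frac12\log s$ for large $s$. The function $\psi=\log|q|+\Phi(|u|^2)$ equals $\log|Y|$ near $q=0$, so it is a log-norm. It\^o's formula gives $\cL\Phi(|u|^2)=(1-K)G-\chi^2K'$. By Lemma \ref{FK},
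\begin{equation}\label{id}
L_1+m(\alpha)=-\av{K(|u|^2)\,G+\chi^2K'(|u|^2)} .
\end{equation}
The sign of $L_1$ is thus decided by a competition between two kinds of events. Approaches to $W=0$ contract, since $m(\alpha)$ is $\pi$ times the density of $W$ at zero. Approaches to $u=0$ expand.

\begin{proof}[Proof of (b)]
Take $K(s)=(1-s/r^2)_+^3$. Then $K'\le0$, and $\av{KG}\to0$ as $r\to0$ because the law has a density. This gives the lower bound.

For the upper bound, put $K_0(s)=m(\alpha/\chi)/m((\alpha-s)/\chi)$. Then $K_0(0)=1$ and $0<K_0\le1$. Since $(1/m)'(x)=1+x/m(x)$,
\[
(\alpha-s)K_0+\chi^2K_0'=-\chi\,m(\alpha/\chi).
\]
Take $K(s)=K_0(s)\vartheta(s/R)$, where $\vartheta$ is a smooth cutoff with values in $[0,1]$ and $\vartheta(0)=1$. As $G\ge\alpha-|u|^2$, the right side of (\ref{id}) is at most $\chi m(\alpha/\chi)+O(1/R)$. Let $R\to\infty$.
\end{proof}

For (c) and (d), put $\delta=1/\alpha$ and substitute $W\to\sqrt\alpha\,W$, $q\to q/\sqrt\alpha$, $t\to t/\alpha$. In (\ref{model}) and (\ref{dual}) this replaces $\alpha$ by $1$ and multiplies all noises by $\delta$. The exponents become $L_i/\alpha$, and the law of $W$ concentrates on the unit circle as $\delta\to0$.

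Consider the control system in which $\delta\,dB$ and $\delta\,d\tilde B$ are replaced by $h_1dt$ and $h_2dt$. The \emph{action} of a control is $\frac12\int(|h_1|^2+|h_2|^2)\,dt$. Driving $W$ from the unit circle to zero costs the action $1/2$, which matches the decay rate of $m(\alpha)$. The main point is that reaching $u=0$ is always strictly cheaper.

\begin{lemma}\label{ctrl}
There is $I<1/2$ with the following property. From every state with $|W|=1$ and $V\ne0$, some control of action at most $I$ leads in finite time to a state with $u=0$ and $|W|<1$.
\end{lemma}

\begin{proof}
Where $q\ne0$, put $v=u-(1+ib)W$. The control system reads
\begin{equation}\label{cs}
\begin{aligned}
\dot W&=(1-|W|^2)W+h_1,\\
\dot v&=(1-|W|^2)v-2(W\cdot v)\big(v+(1+ib)W\big)+\kappa h_2 .
\end{aligned}
\end{equation}
Every piecewise smooth path $(W,v)$ is realized by some control.

We first reach $(W,v)=(1,0)$ with arbitrarily small action. If $W\cdot Y=0$, an arbitrarily small control makes this product non-zero while keeping $|W|=1$. Indeed, if $q\neq0$, take $h_1=0$ and $h_2$ parallel to $W$ for a short time. If $q=0$, turn $W$ slightly along the circle with $\kappa h_2=-(1+ib)h_1$, which leaves $Y\ne0$ unchanged.

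Now switch the control off. Then $W$ and $Y$ stay constant and $q\to W\cdot Y\ne0$. The state tends to a point of the cylinder $\{|W|=1,\ W\cdot v=0\}$, and after a long wait we can step onto this cylinder with arbitrarily small action. The cylinder is connected, contains $(1,0)$, and consists of equilibria of the uncontrolled system. Traversing a fixed path in it in time $t$ costs $O(1/t)$.

It remains to go from $(1,0)$ to $u=0$. For small $a>0$, let $W(t)$, $t\le0$, be the real solution of $\dot W=-(1-W^2)W$ with $W(0)=a$. It tends to $1$ as $t\to-\infty$, so it can be joined from $W=1$ with arbitrarily small action. Along it $h_1=2\dot W$, and
\[
\frac12\int_{-\infty}^0|h_1|^2dt=2\int_a^1W(1-W^2)\,dW=\frac12(1-a^2)^2 .
\]
Define $T$, independently of $a$, by $\sinh T=|1+ib|/\kappa$. Keep $v=0$ and $h_2=0$ for $t\le-T$, and set
\[
v(t)=-(1+ib)\,a\,\frac{\sinh(t+T)}{\sinh T},\qquad -T\le t\le0 .
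\]
Then $u(0)=0$. On $[-T,0]$ both $W$ and $v$ are $O(a)$, so (\ref{cs}) gives $\kappa h_2=\dot v-v+O(a^3)$. Hence $|h_2|=ae^{-(t+T)}+O(a^3)$, and the total action of this path is at most
\[
\tfrac12(1-a^2)^2+\tfrac14a^2+O(a^4)=\tfrac12-\tfrac34a^2+O(a^4).
\]
Fix $a$ small enough and take $I=\frac12-\frac12a^2$.
\end{proof}

\begin{proof}[Proof of (c)]
The upper bound follows from (b). For the lower bound, fix $0<r\le1$ and let $\mathcal O=\{|u|<r/2,\ |W|<3\}$ in the rescaled variables. We claim that its stationary probability satisfies
\begin{equation}\label{ld}
\liminf_{\alpha\to\infty}\alpha^{-2}\log\Pr(\mathcal O)\ge-I .
\end{equation}
We use the Freidlin--Wentzell lower bound \cite[Theorem 5.6.12]{15}. It says that if a control of action at most $I$ leads from $x_0$ into an open set $\mathcal O$ in time $t$, then the transition probabilities obey
\[
\liminf_{\delta\to0,\ x\to x_0}\delta^2\log P_t(x,\mathcal O)\ge-I .
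\]
We apply it to the equation for $(W,V)$. The coefficients may be cut off away from the controlled path, so their growth is harmless.

Every sequence $\alpha\to\infty$ has a subsequence along which the stationary laws converge to a law on $\{|W|=1\}$. Take $x_0$ in the support of the limit. Each neighborhood of $x_0$ eventually has probability bounded below. Stationarity and Lemma \ref{ctrl} now give (\ref{ld}).

In the rescaled variables, (\ref{id}) becomes
\[
(L_1+m(\alpha))/\alpha=\av{-KG-\delta^2\chi^2K'},\qquad G=1+|W|^2-2W\cdot u .
\]
Take $K(s)=(1-s/r^2)_+^n$ with $n=17r^2\alpha^2$. If $|W|\le3$ and $|u|\le r$, then $G\le16$. So for $|W|\le 3$ the averaged expression is at least $(1-|u|^2/r^2)_+^{n-1}$, which on $\mathcal O$ exceeds $(3/4)^n\ge e^{-5r^2\alpha^2}$. For $|W|>3$ it is at least $-(1+|W|)^2$, and the explicit density of $W$ bounds the resulting loss by $O(e^{-\alpha^2})$. Thus
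\[
(L_1+m(\alpha))/\alpha\ge e^{-5r^2\alpha^2}\Pr(\mathcal O)-O(e^{-\alpha^2}).
\]
Choose $r$ and $\eta>0$ with $I+5r^2<\frac12-\eta$, and use (\ref{ld}) and $m(\alpha)\le e^{-\alpha^2/2}$.
\end{proof}

\begin{proof}[Proof of (d)]
We work with the rescaled dual system and write $\cL$ for its generator. The variable $y=q^*/|Y^*|$ satisfies
\[
dy=\Gamma y\,dt+\delta\chi\,d\beta,\qquad
\Gamma=1+|W|^2+2y\,W\cdot Y^*/|Y^*|\ \ge\ 1-y^2,
\]
where $\beta$ is a real Brownian motion. Put $x=(1-y^2)_+$ and $n=1+\alpha^2/(4\chi^2)$. Then
\[
\tfrac1n\cL x^n\le2y^2x^{n-2}(\tfrac14-x^2)-\delta^2\chi^2x^{n-1}
\le2^{1-n}-\delta^2\chi^2x^{n-1}.
\]
The left side has zero mean. Therefore $\Pr(|y|\le\frac12)\le(\delta\chi)^{-2}(2/3)^{n-1}$, which is exponentially small in $\alpha^2$.

Fix a log-norm, independent of $W$ and $\alpha$, that equals $\log|q^*|$ for $|y|\ge\frac12$. Put $z=Y^*/q^*$. Lemma \ref{FK}, together with the Cauchy--Schwarz inequality on the set $|y|\le\frac12$, gives
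\[
-L_3/\alpha=2\av{|W|^2}-\tfrac12\delta^2\chi^2\av{|z|^2\,\mathbf 1_{|z|\le2}}+o(\delta^2).
\]
Here $\av{|W|^2}=1+m(\alpha)/\alpha$. Any limit of the stationary laws as $\delta\to0$ is invariant under the noiseless flow and is carried by $\{|W|=1,\ |z|\le2\}$. On this set $\dot W=0$ and $\dot z=-2(z+W)$, so $z=-W$ almost surely. The last average therefore tends to $1$. This proves the formula for $L_3$, and the formula for $L_2$ follows from (a) and (c).
\end{proof}

On setting $\kappa=0$, the expression for $L_2$ reduces to the one found in \cite{5} for the largest exponent of the planar problem.

\begin{proof}[Proof of (e)]
Return to (\ref{model}) and put $U=Y-(1+ib)qW$ and $\delta=1/|\alpha|$. Substitute $W\to\delta^{1/2}W$, $U\to\delta^{-1/2}U$, $t\to\delta t$. With $S=W\cdot U$ we obtain
\[
dW=-(1+\delta^2|W|^2)W\,dt+dB,\qquad dq=2\delta S\,dt,
\]
\[
dU=-\big[U+\delta^2\big(|W|^2U+2(1+ib)SW\big)\big]dt+\delta\kappa q\,d\tilde B .
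\]
The largest exponent of this system is $\delta L_1$. From now on, $Q$ denotes a bound of the form $C(1+|W|)^C$. It is independent of the small parameter and may change from line to line. We have
\[
\cL S=-(2+4\delta^2|W|^2)S,\qquad
\cL\big[(|W|^2+2)S\big]=-4|W|^2S+O(\delta^2Q|U|).
\]
Hence the variable $P=q+\delta S-\delta^3(|W|^2+2)S$ satisfies $q=P+O(\delta Q|U|)$ and
\[
dP=O(\delta^5Q|U|)\,dt+O(\delta Q|U|)\cdot dB+\delta^2\kappa q\,(1+O(\delta^2Q))\,W\cdot d\tilde B .
\]
Take the log-norm $\psi=\frac16\log(P^6+|U|^6)$ and put $z=U/P$.

For $|z|\le1$, the variable $z$ has drift $-z+O(\delta^2Q)$ and noise coefficients $O(\delta Q)$. So
\[
\cL\,\tfrac16\log(1+|z|^6)\le-\tfrac12|z|^6+\delta^2Q|z|^4\le\delta^6Q .
\]
We add $\cL\log|P|$ and drop its non-positive It\^o term coming from $dB$. This gives
\begin{equation}\label{neg}
\cL\psi\le-\tfrac12\delta^4\kappa^2|W|^2+\delta^5Q .
\end{equation}

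For $|U|\ge|P|$, the drift $-U$ contributes at most $-\frac12$ to $\cL\psi$, and all other terms are $O(\delta^2Q)$. Thus $\cL\psi+\frac12\delta^4\kappa^2|W|^2\le\delta^2Q-\frac12$. Since $x-\frac12\le x^3$ for $x\ge0$, inequality (\ref{neg}) holds here too.

As $\delta\to0$, all moments of $W$ stay bounded and $\av{|W|^2}\to1$. Lemma \ref{FK} gives $L_1\le-(\frac12+o(1))\kappa^2\delta^3$.
\end{proof}

\section{Additive noise at the birth of the third frequency. Three-dimensional maps}

We now turn to a noisy map of the general form
\begin{equation}\label{map}
X_{n+1}=F_\mu(X_n)+\gamma\,\xi_n\,\mathbf e,\qquad X_n\in\mathbb R^3 .
\end{equation}
Here $F$ is $C^\infty$ in $(X,\mu)$, $\mathbf e$ is a fixed vector, and $\gamma>0$ is the noise amplitude. The $\xi_n$ are bounded, independent and identically distributed, with mean zero and variance $\sigma^2>0$. The model of \cite{1} has this form with $\mathbf e=(0,0,1)$. We make three assumptions.

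\medskip\noindent
\textbf{(A1)} \emph{The value $\mu=0$ is a Diophantine quasi-periodic Hopf point.} This means that $F_0$ has an invariant circle, with smooth coordinates $(\theta,w)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb C$ near it, in which
\[
F_0(\theta,w)=\big(\theta+\omega+O(|w|),\ e^{i\nu}w+O(|w|^2)\big).
\]
Moreover, there are $C,\tau>0$ with $|e^{i(k\omega+l\nu)}-1|\ge C(|k|+|l|)^{-\tau}$ for all integer pairs $(k,l)\ne(0,0)$.
\medskip

We recall the reduction to normal form \cite{2}. Give the monomial $\mu^jw^r\bar w^s$ the weight $2j+r+s$. A near-identity change of variables removes the $k$-th harmonic of its coefficient, at the cost of a divisor $e^{i(k\omega+l\nu)}-1$. Here $l=r-s$ in the $\theta$-component and $l=r-s-1$ in the $w$-component. By (A1), all terms except those with $k=l=0$ can be removed by smooth changes. We do this first for weight $1$ in $\theta$ and weight $2$ in $w$, and then for weight $2$ in $\theta$ and weight $3$ in $w$. Of these terms, only constant multiples of $\mu,|w|^2$ in the first component and of $\mu w,|w|^2w$ in the second remain.

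\medskip\noindent
\textbf{(A2)} \emph{The bifurcation is transversal and supercritical.} That is, after rescaling $\mu$ and $w$, the map $F_\mu$ reads
\begin{equation}\label{nf}
\begin{aligned}
\theta&\mapsto\theta+\omega+\omega_1\mu+c|w|^2+O_3,\\
w&\mapsto e^{i\nu}w\big(1+(1+i\nu_1)\mu-(1+ib_0)|w|^2\big)+O_4 .
\end{aligned}
\end{equation}
The constants $\omega_1,\nu_1,c,b_0$ are real, and $O_j$ is a smooth remainder of weight at least $j$.
\medskip

Let $g(\theta)=\sum g_ke^{ik\theta}$ be the $w$-component of the vector $\mathbf e$ at the point $(\theta,0)$, for $\mu=0$.

\medskip\noindent
\textbf{(A3)} \emph{The twist $c$ is non-zero, and $g$ has at least two non-zero harmonics.}
\medskip

This condition on $(c,g)$ is open and dense. Let $\bar k$ and $\Delta^2$ be the mean and the variance of $k$ under weights proportional to $|g_k|^2$. Define
\begin{equation}\label{par}
D=\sigma\Big(\tfrac12\sum|g_k|^2\Big)^{1/2},\qquad b=b_0+c\bar k,\qquad\kappa=|c|\Delta>0 .
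\end{equation}

For an explicit example, take cylindrical coordinates $(\varrho,\theta,z)$ and put $w=\varrho-1+iz$. Define $F_\mu$ near the unit circle by (\ref{nf}) without remainders, and let $\mathbf e=(1,0,0)$. Then $g=\cos\theta$, $b=b_0$ and $\kappa=|c|$. So every pair $(b,\kappa)$ occurs.

\begin{theorem}\label{T2}
Assume (A1)--(A3) and fix a sufficiently small $\rho>0$. Let $\gamma\to0$ and $\mu/(D\gamma)\to\alpha\in\mathbb R$. For small $\gamma$, the solid torus $|w|\le\rho$ is forward invariant under (\ref{map}). For any choice of ergodic stationary measures in it, the Lyapunov exponents satisfy
\[
\Lambda_i=D\gamma\,L_i(\alpha,b,\kappa)+o(\gamma),\qquad i=1,2,3,
\]
where $L_i$ are the exponents of (\ref{model}) with the parameters (\ref{par}).
\end{theorem}

\begin{proof}
The idea of averaging a stationary growth rate over a fast rotation is used for equilibria in \cite{6}. The new feature here is that the derivative of $g$ survives in the limit. Put $\eps=D\gamma$. Until we pass to the limit, $\alpha$ stands for $\mu/\eps$.

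\emph{Step 1. Scaling.} For $|w_n|\le\rho$, equation (\ref{nf}) gives
\[
|w_{n+1}|\le|w_n|-\tfrac12|w_n|^3+C\eps .
\]
So the solid torus is invariant, and every stationary measure in it is carried by the set $|w|\le C\eps^{1/3}$. We put $w=\sqrt\eps\,W$ and work in the region $|W|\le C\eps^{-1/6}$. Let
\[
\zeta=\frac{\xi_n}{\sigma},\quad
\hat g(\theta)=\frac\sigma De^{-i\nu}g(\theta+\omega),\quad
f(W)=\big((1+i\nu_1)\alpha-(1+ib_0)|W|^2\big)W .
\]
Expanding the translation by $\gamma\xi_n\mathbf e$ in our coordinates, we find that one step of (\ref{map}) is
\begin{equation}\label{step}
\begin{aligned}
\theta&\mapsto\theta+\omega+\eps(\omega_1\alpha+c|W|^2)+\eps\zeta f_1(\theta)+R,\\
W&\mapsto e^{i\nu}\big[W+\sqrt\eps\,\zeta\hat g(\theta)+\eps f(W)+\eps\zeta f_2(\theta,W)+R\big].
\end{aligned}
\end{equation}
The functions $f_1,f_2$ are smooth, and $f_2$ is real-linear in $W$. The remainders $R$ and their first derivatives are $O(\eps^{3/2}(1+|W|)^4)$.

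Let $(p,U)$ be a tangent vector in the coordinates $(\theta,W)$. The Jacobian of (\ref{step}) is the matrix
\begin{equation}\label{jac}
\mathrm{Id}+\sqrt\eps\,\zeta N+\eps J+\eps\zeta N_1+O(\eps^{3/2}(1+|W|)^4)
\end{equation}
followed by the rotation $U\mapsto e^{i\nu}U$. Here
\[
N(p,U)=(0,\ \hat g'(\theta)p),\qquad J(p,U)=(2c\,W\cdot U,\ f'(W)U),
\]
$f'$ is the real derivative of $f$, and $N_1(\theta,W)=O(1+|W|)$. In our region the matrix (\ref{jac}) is $\mathrm{Id}+O(\sqrt\eps)$, and the bracket in (\ref{step}) is $W+O(\sqrt\eps)$.

\emph{Step 2. Moments.} By Taylor's formula, the conditional mean of the increment of $|W|^{2j}$ is at most
\[
-2j\eps|W|^{2j+2}+C_j\eps(1+|W|)^{2j}+C_j\eps^{3/2}(1+|W|)^{2j+3}.
\]
Since $\sqrt\eps\,|W|=O(\eps^{1/3})$, this is at most $\eps(C_j'-|W|^{2j+2})$ for small $\eps$. The stationary mean of the increment is zero. So each moment of $W$ stays bounded as $\eps\to0$.

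\emph{Step 3. Averaging.} By Furstenberg's formula \cite[Ch.~III]{16}, an ergodic stationary measure has a stationary lift to the variables $(\theta,W,[p:U])$ under which the mean increment of $\log|(p,U)|$ equals $\Lambda_1$. By Step 2 these lifts are tight. We pass to a convergent subsequence.

The limit law is invariant under the map that shifts $\theta$ by $\omega$ and rotates $W$ and $U$ by $\nu$. By (A1), the multiples of $(\omega,\nu)$ are dense in the two-torus. Hence, in the limit, $\theta$ is uniform and independent of $(W,[p:U])$. Also, the law of $(W,[p:U])$ is invariant under all simultaneous rotations of $W$ and $U$.

Let $\psi$ be either $\log|(p,U)|$ or a smooth, compactly supported, rotation-invariant function of $(W,[p:U])$. Since $\zeta$ has mean $0$ and variance $1$, the conditional mean of the increment of $\psi$ is
\[
\eps\Big(d\psi\big[f(W),J(p,U)\big]+\tfrac12d^2\psi[\ell,\ell]\Big)+O(\eps^{3/2}Q),\qquad
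\ell=(\hat g,\,0,\,\hat g'p).
\]
The differentials are taken in the variables $(W,p,U)$. By Step 2 we may average, divide by $\eps$ and pass to the limit.

Both $\psi$ and the limit law are rotation invariant. So in the limit average we may replace $(\hat g,\hat g')$ by $e^{i\varphi}(\hat g,\hat g')$, where $\varphi$ is an independent uniform angle. Parseval's identity gives
\[
\av{|\hat g|^2}=2,\qquad\av{\hat g'\,\overline{\hat g}}=2i\bar k,\qquad\av{|\hat g'|^2}=2(\bar k^2+\Delta^2).
\]
Thus $e^{i\varphi}(\hat g,\hat g')$ has the same second moments as $(B,\,i\bar kB+\Delta\tilde B)$ at time one. The limit is therefore the average of the generator of
\begin{equation}\label{avg}
\begin{gathered}
dW=f(W)\,dt+dB,\qquad dp=2c\,W\cdot U\,dt,\\
dU=f'(W)U\,dt+p\,(i\bar k\,dB+\Delta\,d\tilde B)
\end{gathered}
\end{equation}
applied to $\psi$.

\emph{Step 4. The largest exponent.} With $\Omega=\nu_1\alpha-b_0|W|^2$ we have
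\[
f'(W)U=(\alpha-|W|^2+i\Omega)U-2(1+ib_0)(W\cdot U)W .
\]
Put $q=p/c$ and $Y=U+(1+ib_0)qW$, and change the sign of $\tilde B$ if $c<0$. Then (\ref{avg}) becomes (\ref{model}) with the parameters (\ref{par}) and the extra drift terms $i\Omega W$ and $i\Omega Y$. These terms annihilate rotation-invariant functions.

By stationarity, the limit law satisfies $\av{\cL\phi}=0$ for all rotation-invariant test functions $\phi$. Since $\cL$ commutes with rotations and the law is invariant under them, the same holds for all $\phi\in C_c^\infty(\mathbb C\times\mathbb P^2)$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{17}, a probability law with this property is stationary, provided the martingale problem is well posed. That is so here, because the coefficients are smooth and there is no explosion.

The function $\log|(p,U)|$ is a log-norm in the variables $(W,q,Y)$. Lemma \ref{FK} therefore gives $\Lambda_1/\eps\to L_1$. The limit does not depend on the subsequence.

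\emph{Step 5. The other exponents.} As $N^2=0$, the inverse transpose of (\ref{jac}) is
\[
\mathrm{Id}-\sqrt\eps\,\zeta N^T-\eps J^T-\eps\zeta N_1^T+O(\eps^{3/2}Q).
\]
Step 3, applied to these matrices, leads to the dual of (\ref{avg}). The inverse transpose of the substitution in Step 4 turns it into (\ref{dual}), again up to rotation terms. The dual part of Lemma \ref{FK} then gives $\Lambda_3/\eps\to L_3$.

Finally, $\Lambda_1+\Lambda_2+\Lambda_3$ is the mean logarithm of the determinant of (\ref{jac}). It equals $\eps\av{\mathrm{tr}J}+O(\eps^{3/2})$, and $\mathrm{tr}J=2\alpha-4|W|^2$. So the sum divided by $\eps$ tends to $L_1+L_2+L_3$, and $\Lambda_2/\eps\to L_2$.
\end{proof}

Theorem \ref{T2} allows the ratio $\alpha=\mu/(D\gamma)$ to vary with $\gamma$. By compactness, the strict inequalities of Theorem \ref{T1} pass to the map uniformly on compact intervals of $\alpha$, once $\gamma$ is small enough. On such intervals the two theorems give the following picture.

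\begin{itemize}
\item The bifurcation spreads over parameter distances of order $D\gamma$. After scaling, the plots of the exponents depend on the map and the noise only through $b$ and $\kappa$.

\item The equality $\Lambda_2=\Lambda_3$ below the threshold is broken at first order. The gap is bounded below by a positive multiple of $\gamma$.

\item For sufficiently negative $\alpha$ all three exponents are negative. In the terminology of \cite{1}, $T_2$ becomes a noisy periodic regime.

\item For sufficiently large $\alpha$ we have $\Lambda_1>0>\Lambda_2>\Lambda_3$. The newborn regime $T_3$ becomes chaotic.

\item In this chaotic range $\Lambda_2\approx-\chi^2D^2\gamma^2/(2\mu)$, while the limit of $\Lambda_1/|\Lambda_2|$ is exponentially small in $\alpha^2$. A computation that resolves $\Lambda_2$ but not $\Lambda_1$ shows the signature $(0,-,-)$. This provides a mechanism for an apparent transition from $T_3$ to $T_2$, such as the one reported in \cite{1}.
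\end{itemize}

\section{Conclusion}

We have found the weak-noise Lyapunov spectrum at a generic supercritical Diophantine quasi-periodic Hopf point of a three-dimensional map. All three exponents scale linearly with the noise amplitude and are distinct. The largest one changes from negative to positive across the bifurcation window, for every shear and every non-zero phase coupling. At the Hopf bifurcation of an equilibrium, by contrast, it is negative at both ends of the window \cite{5}.

These results are asymptotic: $\gamma$ tends to zero with $\mu/\gamma$ bounded, and we give no explicit bound on how small $\gamma$ must be. The limit $\gamma\to0$ at fixed $\mu$ is not covered. For the particular map of \cite{1} the evidence for the bifurcation is numerical, and we have not verified (A1)--(A3) for it.

\begin{thebibliography}{17}

\bibitem{1}
A.P. Kuznetsov, S.P. Kuznetsov and Yu.V. Sedova {\it The influence of noise on two- and three-frequency quasi-periodicity in a simple model system}, arXiv:1712.06011.

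\bibitem{2}
A. Chenciner and G. Iooss {\it Arch Rational Mech Anal} {\bf 69} (1979) 109-198.

\bibitem{3}
T.S. Doan, M. Engel, J.S.W. Lamb and M. Rasmussen {\it Hopf bifurcation with additive noise}, arXiv:1710.09649.

\bibitem{4}
D. Chemnitz and M. Engel {\it Commun Math Phys} {\bf 402} (2023) 1807-1843.

\bibitem{5}
P.H. Baxendale {\it Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise}, arXiv:2312.03962.

\bibitem{6}
Z. Lian, R. Liu, K. Lu and J. Zhang {\it Strange attractors in 2D stochastic Navier--Stokes equations. Part II: positivity of the top Lyapunov exponent}, arXiv:2612.39534.

\bibitem{7}
D. Malicet {\it Lyapunov exponent of random dynamical systems on the circle}, arXiv:2006.15397.

\bibitem{8}
P.H. Baxendale and L. Goukasian {\it Ann Probab} {\bf 30} (2002) 101-134.

\bibitem{9}
K.-D. Nguyen Thu Lam and J. Kurchan {\it Stochastic perturbation of integrable systems: a window to weakly chaotic systems}, arXiv:1305.4503.

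\bibitem{10}
S. Newhouse, D. Ruelle and F. Takens {\it Commun Math Phys} {\bf 64} (1978) 35-40.

\bibitem{11}
K. Ichihara and H. Kunita {\it Z Wahrsch Verw Gebiete} {\bf 30} (1974) 235-254.

\bibitem{12}
E. Nummelin {\it Z Wahrsch Verw Gebiete} {\bf 43} (1978) 309-318.

\bibitem{13}
Y. Guivarc'h and A. Raugi {\it Z Wahrsch Verw Gebiete} {\bf 69} (1985) 187-242.

\bibitem{14}
M.R. Herman {\it Comment Math Helv} {\bf 58} (1983) 453-502.

\bibitem{15}
A. Dembo and O. Zeitouni {\it Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998).

\bibitem{16}
Yu. Kifer {\it Ergodic Theory of Random Transformations}, (Birkh\"auser, 1986).

\bibitem{17}
S.N. Ethier and T.G. Kurtz {\it Markov Processes: Characterization and Convergence}, (Wiley, 1986).

\end{thebibliography}
\end{document}
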